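# A necessary and sufficient condition for weak convergence of the sliced Wasserstein process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xi and Niles-Weed proved a uniform central limit theorem for the sliced Wasserstein process for $p>1$ and compactly supported measures with connected projections. We treat every $p\ge1$ and arbitrary measures satisfying one tail condition, which is weaker than having $2p+\varepsilon$ moments. We identify the limit and prove that the process converges uniformly over directions if and only if an explicit function $\kappa$ on the sphere is continuous. The limit is Gaussian if and only if $\kappa\equiv0$. For $p>1$ and compact supports, $\kappa$ is always continuous. The sliced, max-sliced and distributional sliced costs have limit laws even when $\kappa$ is discontinuous. We also show that the tail condition cannot be weakened.

## 1. Setting and previous results

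Let $p\ge1$, let $P,Q$ be probability measures on $\mathbb R^d$ with finite $p$-th moments, and let $S$ be the unit sphere. For $u\in S$, let $P_u,Q_u$ be the images of $P,Q$ under $z\mapsto u\cdot z$, with distribution functions $F_u,G_u$.

Let $P_n,Q_m$ be the empirical measures of independent i.i.d. samples $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_m\sim Q$. Assume $m=m(n)\to\infty$ and $n/(n+m)\to\lambda\in[0,1]$. Put $r_n=\sqrt{nm/(n+m)}$ and
$$
W(u)=W_p^p(P_u,Q_u),\qquad L_n(u)=r_n\big(W_p^p(P_{n,u},Q_{m,u})-W(u)\big).
$$
The *sliced Wasserstein process* $L_n$ has continuous paths, so weak convergence in $\ell^\infty(S)$ and in $C(S)$ are equivalent. Theorems 1 and 2 below, and their proofs, also cover the one-sample case $Q_m=Q$, $r_n=\sqrt n$, $\lambda=0$.

The best previous results known to me are the following.

* **The process.** Xi and Niles-Weed [1] proved that $L_n$ has a Gaussian limit if $p>1$, the supports are compact, and for each $u$ the support of $P_u$ or $Q_u$ is an interval. Hundrieser, Mordant, Weitkamp and Munk [2, §4.4] weakened the last hypothesis to uniqueness of the Kantorovich potentials in every direction, still for compact supports.
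* **The max-sliced cost.** For $p>1$, limit laws are known for compact supports [1, 2, 3]. For $p=1$, they are known under $4+\varepsilon$ moments [3, 4].
* **The averaged cost.** For $p>1$, Rodríguez-Vítores, del Barrio and Loubes [5] allow unbounded supports. They assume absolute continuity and a connected support, and need conditions on the projected densities to center at the population value. For $p=1$, Xu and Huang [4] obtained the limit under condition (T) below, extending the one-dimensional theorem of [8].
* **Dimension one.** Even for $d=1$, the population-centered limit theorems for $p>1$ and unbounded continuous laws assume regular densities; see [7] and the survey [6, §2].

For estimation rates of the averaged cost over moment classes, including a logarithmic loss at exactly $2p$ moments, see [9].

## 2. New results

Let $T(r)=\max\{P(|z|\ge r),Q(|z|\ge r)\}$. Our only standing assumption is
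$$
\Lambda:=\int_0^\infty r^{p-1}\sqrt{T(r)}\,dr<\infty. \tag{T}
$$
It holds if $P,Q$ have finite moments of some order greater than $2p$. It implies finite moments of order $2p$.

Define the *contact function* by
$$
\kappa(u)=p(p-1)\iint_{\{F_u(x)=G_u(y)\}}\sqrt{F_u(x)(1-F_u(x))}\;|x-y|^{p-2}\,dx\,dy\qquad(p>1),
$$
$$
\kappa(u)=2\int_{\{F_u=G_u\}}\sqrt{F_u(x)(1-F_u(x))}\,dx\qquad(p=1).
$$

To describe the limit, define a measure $\mu$ on $\Gamma=\{(x,y)\in\mathbb R^2:x\le y\}$. For $p>1$, let $d\mu=p(p-1)(y-x)^{p-2}dx\,dy$. For $p=1$, let $\mu$ be the image of Lebesgue measure under $x\mapsto(x,x)$.

Let $B_P,B_Q$ be independent tight $P$- and $Q$-Brownian bridges indexed by the half-spaces $H_{u,x}=\{z:u\cdot z\le x\}$. Put
$$
a_u(x,y)=F_u(x)-G_u(y),\qquad \zeta_u(x,y)=\sqrt{1-\lambda}\,B_P(H_{u,x})-\sqrt\lambda\,B_Q(H_{u,y}),
$$
$$
M(u)=\int_{\{a_u>0\}}\zeta_u\,d\mu+\int_{\{a_u=0\}}(\zeta_u)_+\,d\mu,\qquad L(u)=M(u)+M(-u).
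$$
We show in Section 5 that, almost surely, these integrals converge absolutely for all $u$.

**Theorem 1.** *Let $p\ge1$ and assume (T). Then $\mathbb E\|L_n\|_\infty\le C_p\sqrt d\,\Lambda$ for all $n,m$, and the following hold.*

**(a)** *The finite-dimensional distributions of $L_n$ converge to those of $L$, and $\mathbb EL(u)=\kappa(u)/\sqrt{2\pi}$.*

**(b)** *$L_n$ converges weakly in $C(S)$ if and only if $\kappa$ is continuous. In that case $L$ has continuous paths and is the limit.*

**(c)** *$L(u)$ is normal, possibly degenerate, if and only if $\kappa(u)=0$. If $\kappa\equiv0$, then $L$ is a centered Gaussian process with*
$$
\operatorname{Cov}(L(u),L(v))=(1-\lambda)\operatorname{Cov}_P(f_u,f_v)+\lambda\operatorname{Cov}_Q(\tilde f_u,\tilde f_v).
$$
*Here $f_u,\tilde f_u$ are, up to additive constants, Kantorovich potentials for $(P_u,Q_u)$ evaluated at $u\cdot z$.*

**(d)** *Let $p>1$. Then $\kappa(u)=0$ if and only if $F_u^{-1}$ and $G_u^{-1}$ have no common jump in $(0,1)$. This holds in particular if the support of $P_u$ or $Q_u$ is an interval. If $P$ and $Q$ are compactly supported, then $\kappa$ is always continuous.*

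Thus, for $p>1$, **either hypothesis of [1] can be removed**. With connected projections, compactness can be replaced by (T). With compact supports, neither connectedness nor uniqueness of potentials is needed, although the limit may then be non-Gaussian. Example 1 below shows that the two hypotheses cannot both be dropped.

The scalar statistics need no condition on $\kappa$. Let $\mathcal T$ be a nonempty weakly closed set of probability measures on $S$. Put
$$D(P,Q)=\max_{\tau\in\mathcal T}\int W\,d\tau,$$
and let $\mathcal T^*$ be the set of maximizers. The sliced, discrete sliced, max-sliced and distributional sliced costs of [1] all have this form.

**Theorem 2.** *Let $p\ge1$ and assume only (T). Then*
$$
r_n\big(D(P_n,Q_m)-D(P,Q)\big)\xrightarrow{d}\sup_{\tau\in\mathcal T^*}\int L\,d\tau .
$$

In particular, the max-sliced cost has the limit $\sup\{L(u):u\in\operatorname{argmax}W\}$. To my knowledge, this is the first such theorem for $p>1$ and unbounded supports. For $p=1$ it lowers the moment requirement from $4+\varepsilon$ to below $2+\varepsilon$. For the averaged cost, and for $d=1$, it removes all density assumptions.

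**Theorem 3 (optimality of (T)).** *Let $p\ge1$, and let $T_0:[1,\infty)\to(0,1]$ be any nonincreasing function with $\int_1^\infty r^{p-1}\sqrt{T_0(r)}\,dr=\infty$. There exist distinct absolutely continuous laws $P,Q$ on $\mathbb R$ such that:*

* *both have support $[0,\infty)$ and finite moments of order $2p$;*
* *$T\le T_0$ on $[1,\infty)$;*
* *for $m=n$, the real random variables $L_n(1)$ are not tight.*

Placing these laws on a coordinate axis gives the same conclusion in every dimension. Theorem 3 says that (T) is optimal among tail bounds. Particular pairs with regular densities may still satisfy a limit theorem without it.

**Example 1.** Let $p>1$ and $d=2$. Let $P$ have independent coordinates, the first a uniform random sign and the second standard normal. Let $Q$ be any translate of $P$. By (d), $\kappa(u)>0$ exactly when $u=\pm e_1$. So $L_n$ does not converge in $C(S)$, despite Gaussian tails.

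**Example 2.** Let $p=1$, let $P$ be uniform on the unit sphere of $\mathbb R^3$, and let $Q$ be its translate by $c\ne0$. Then $\kappa(u)>0$ exactly when $u\cdot c=0$. The process convergence suggested for this example in [1, Appendix B.1] therefore holds for finite-dimensional distributions but not in $\ell^\infty(S)$. Theorem 2 justifies the asymptotic normality of the averaged cost observed there.

**Example 3.** The method of [1], which places the potentials in a Donsker class, cannot yield Theorem 1. Take $p=2$, $d\ge11$, $P$ uniform on $S$, and $Q$ the standard multivariate $t$ law with 5 degrees of freedom. By Theorem 1, $L_n$ has a Gaussian limit in $C(S)$.

However, $G_u^{-1}(F_u(x))\asymp(1-x)^{-(d-1)/10}$ as $x\uparrow1$. The potential has derivative $2(x-G_u^{-1}(F_u(x)))$, so it is bounded above and tends to $-\infty$ at $1$. Letting $u\to X_1$ shows that $\sup_u|(P_n-P)f_u|=\infty$ for every $n$.

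When $p>1$, $P=Q$ and $\kappa\equiv0$, the limit $L$ is zero, as in [1]. Faster scalings for that case are not studied here.

**Method.** We start from a classical formula for $W_p^p$ in terms of distribution functions; see [11, §2] and [12]. As in [10], we use the empirical process indexed by half-spaces. The new ingredients are a tail estimate that is uniform in $u$ (Lemma 4) and an analysis of the contact set $\{a_u=0\}$ as $u$ varies (Lemma 5 and the proof of (d)).

Throughout, $C$ denotes an absolute constant and $C_p$ a constant depending only on $p$.

## 3. A representation of the process

For $s=(x,y)\in\Gamma$, write $\|s\|=\max(|x|,|y|)$, and let $\Gamma_R=\{s\in\Gamma:\|s\|\le R\}$. Direct integration gives
$$\mu\{\alpha\le x\le y<\beta\}=(\beta-\alpha)_+^p .$$
In particular $\mu(\Gamma_R)=(2R)^p$. Horizontal and vertical lines are $\mu$-null.

For $t\in(0,1)$, the conditions $F_u^{-1}(t)\le x$ and $y<G_u^{-1}(t)$ together say that $G_u(y)<t\le F_u(x)$. By Tonelli's theorem,
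$$
\int_0^1\big(G_u^{-1}-F_u^{-1}\big)_+^p\,dt=\int(a_u)_+\,d\mu .
$$
Replacing $u$ by $-u$ gives the negative part. Hence
$$
W(u)=\int(a_u)_+\,d\mu+\int(a_{-u})_+\,d\mu. \tag{1}
$$

Define
$$
\zeta_u^n(x,y)=r_n(P_n-P)(H_{u,x})-r_n(Q_m-Q)(H_{u,y}),\qquad
\psi^n_u=(r_na_u+\zeta^n_u)_+-(r_na_u)_+ .
$$
Applying (1) also to the empirical measures gives
$$
L_n(u)=M_n(u)+M_n(-u),\qquad M_n(u)=\int\psi_u^n\,d\mu .
$$
Note that
$$
|\psi_u^n|\le|\zeta_u^n|,\qquad \psi^n_u\le(\zeta^n_u)_+,\qquad \psi^n_u=(\zeta^n_u)_+\ \text{ on }\{a_u=0\}. \tag{2}
$$
Similarly $M(u)=\int\psi_u\,d\mu$, where $\psi_u=\zeta_u1_{\{a_u>0\}}+(\zeta_u)_+1_{\{a_u=0\}}$. A superscript $R$, as in $M_n^R,M^R,L_n^R,L^R$, means that the integrals are restricted to $\Gamma_R$.

If $u_k\to u$ and $\nu$ is any probability measure, dominated convergence gives
$$
\nu(H_{u_k,x}\,\triangle\,H_{u,x})\to0\quad\text{unless $x$ is an atom of }\nu_u. \tag{3}
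$$
There are only countably many atoms. So $a_{u_k}\to a_u$ holds $\mu$-a.e., and so does $\psi^n_{u_k}\to\psi^n_u$ for each fixed sample.

## 4. The tail estimate

We use two standard maximal inequalities. Let $\nu_n$ be the empirical measure of $n$ i.i.d. points with law $\nu$. Let $\mathcal A$ be a countable class of measurable sets of VC dimension at most $V$, where $V\ge1$. Suppose that they all lie in one set of $\nu$-measure at most $\beta$. Then
$$
\sqrt n\,\mathbb E\sup_{A\in\mathcal A}|\nu_n(A)-\nu(A)|\le C\sqrt{V\beta}. \tag{4}
$$
If also $\nu(A)\le\delta$ for all $A\in\mathcal A$, where $0<\delta\le\min(\beta,1)$, then
$$
\sqrt n\,\mathbb E\sup_{A\in\mathcal A}|\nu_n(A)-\nu(A)|\le C\Big(\sqrt{V\delta\log(e\beta/\delta)}+\frac{V\log(e\beta/\delta)}{\sqrt n}\Big). \tag{5}
$$
Both use the VC entropy bound [13, Theorem 2.6.7]. Inequality (4) is then [13, Theorem 2.14.1]. Inequality (5) is [14, Corollary 5.1], with $\sigma^2=\delta$ and with envelope the maximum of $\sqrt\delta$ and the indicator of the containing set.

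Fix $\eta=1/(4p)$ and define
$$
h(x,y)=T\big(\max(|x|,|y|)\big)^{1/2-\eta}\;T\big(\min(|x|,|y|)\big)^{\eta}.
$$
Since $T$ is nonincreasing, $h(s)\ge\sqrt{T(\|s\|)}$.

**Lemma 4.** *We have $\int h\,d\mu\le C_p\Lambda$. For every $R\ge0$, the quantity*
$$\Delta_n(R)=\sup_{u\in S}\int_{\Gamma\setminus\Gamma_R}|\psi^n_u|\,d\mu$$
*is measurable, and*
$$
\mathbb E\Delta_n(R)\le\epsilon(R):=C_p\sqrt d\int_{\Gamma\setminus\Gamma_R}h\,d\mu .
$$

*Proof.* **Step 1: integrability of $h$.** For $p=1$ the integral equals $2\Lambda$. Let $p>1$. By the symmetry $(x,y)\mapsto(-y,-x)$, it suffices to integrate over $|x|\le y$. Substituting $x=ty$ gives $d\mu=p(p-1)(1-t)^{p-2}y^{p-1}\,dt\,dy$. By Hölder's inequality,
$$
\int_0^\infty T(y)^{1/2-\eta}\,T(|t|y)^\eta\,y^{p-1}dy\le\Lambda^{1-2\eta}\big(|t|^{-p}\Lambda\big)^{2\eta}=\Lambda|t|^{-1/2}.
$$
Finally, $(1-t)^{p-2}|t|^{-1/2}$ is integrable on $(-1,1)$.

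**Step 2: reduction to a pointwise bound.** By (3) and Fatou's lemma, the integral defining $\Delta_n(R)$ is lower semicontinuous in $u$. The supremum may therefore be taken over a countable dense set $S_0\subset S$, and it is measurable. By Tonelli's theorem, it suffices to prove that
$$
\mathbb E\sup_{u\in S_0}|\psi^n_u(x,y)|\le C_p\sqrt d\;h(x,y)\qquad\text{for each }(x,y)\in\Gamma. \tag{6}
$$

Suppose first that $|x|\le y$. Put
$$
\delta=T(y),\qquad\beta=T(|x|)\ge\delta,\qquad A_u=\{u\cdot z>x\},\qquad K_u=\{u\cdot z>y\}.
$$
Then $a_u(x,y)=Q(K_u)-P(A_u)$ and $Q(K_u)\le\delta$. For $q\le\delta$ we have $(q-t)_+=(q-\delta\wedge t)_+$. Therefore
$$
r_n^{-1}|\psi_u^n(x,y)|\le|Q_m(K_u)-Q(K_u)|+|\delta\wedge P_n(A_u)-\delta\wedge P(A_u)|. \tag{7}
$$
All the $K_u$ lie in $\{|z|\ge y\}$. By (4), the expected supremum of the first term is at most $C\sqrt{d\delta/m}$.

**Step 3: the second term.** Let $Z$ be the supremum over $S_0$ of the second term in (7). If $\delta=0$, then $Z=0$. Otherwise we claim that
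$$
\mathbb EZ\le C\sqrt{d\delta/n}\,\log(4e\beta/\delta). \tag{8}
$$

*Case 1: $\delta\le d/n$.* Then $Z\le\delta\le\sqrt{d\delta/n}$.

*Case 2: $x<0$ and $\beta<1/4$.* Every $A_u$ contains the ball $B=\{|z|<|x|\}$. We have $P(B)>3/4$ and $\delta<1/4$, so $Z=0$ unless $P_n(B)<1/4$. Hence $Z\le2\delta|P_n(B)-P(B)|$, and $\mathbb EZ\le\delta/\sqrt n$.

*Case 3: neither of the above.* All the $A_u$ lie in one set of $P$-measure at most $4\beta$: take $\{|z|\ge x\}$ if $x\ge0$, and $\mathbb R^d$ otherwise.

Attach independent uniform marks in $[0,1]$ to the $X_i$. Let $\nu=P\otimes\mathrm{Unif}[0,1]$, and let $\nu_n$ be the empirical measure of the marked sample. Put $A_u'=A_u\times[0,\theta_u]$, where $\theta_u=1$ if $P(A_u)\le\delta$ and $\theta_u=\delta/P(A_u)$ otherwise. Then $\nu(A'_u)=\delta\wedge P(A_u)$, and
$$
|\delta\wedge P_n(A_u)-\delta\wedge P(A_u)|\le|\nu_n(A_u')-\nu(A'_u)| .
$$
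This is clear if $\theta_u=1$. Otherwise the left side equals $(\delta-P_n(A_u))_+$, and $P_n(A_u)\ge\nu_n(A_u')$.

By Sauer's lemma, the sets $A'_u$ pick out at most $(N+1)(eN/(d+1))^{d+1}$ subsets of any $N\ge d+1$ points. Their VC dimension is thus at most $Cd$. Apply (5) with $4\beta$ in place of $\beta$. Since $d/\sqrt n\le\sqrt{d\delta}$, this gives (8).

**Step 4: conclusion.** We have $\log(4e\beta/\delta)\le C_p(\beta/\delta)^\eta$ and $r_n\le\sqrt{n\wedge m}$. So (7) and (8) prove (6) when $|x|\le y$.

The remaining points of $\Gamma$ satisfy $|y|\le-x$. There we write
$$a_u(x,y)=P(-u\cdot z\ge-x)-Q(-u\cdot z\ge-y).$$
The same argument applies, with $P$ and $Q$ exchanged, $(u,x,y)$ replaced by $(-u,-y,-x)$, and closed half-spaces in place of open ones. ∎

Taking $R=0$ proves the bound $\mathbb E\|L_n\|_\infty\le C_p\sqrt d\,\Lambda$. Under (T), we also have $\epsilon(R)\to0$ as $R\to\infty$.

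We record one more estimate. Suppose $a_u(x,y)\ge0$. If $|x|\le y$, then $1-F_u(x)\le1-G_u(y)\le T(y)$. If $|y|\le-x$, then $G_u(y)\le F_u(x)\le T(|x|)$. Hence
$$
\max\big\{F_u(x)(1-F_u(x)),\;G_u(y)(1-G_u(y)),\;\operatorname{Var}\zeta_u(x,y)\big\}\le h(x,y)^2\quad\text{on }\{a_u\ge0\}. \tag{9}
$$

## 5. The truncated process

Assume (T) throughout Sections 5 and 6.

### A coupling

The half-spaces, together with the empty set, form a Donsker class for every law. By the almost sure representation theorem [13, Theorem 1.10.4 and Addendum 1.10.5], we may realize the bridges and, for each $n$, the samples on one probability space so that
$$
\sup_{u\in S,\;s\in\Gamma}|\zeta_u^n(s)-\zeta_u(s)|\to0\quad\text{a.s.} \tag{10}
$$
We work on this space. By (10), $\zeta$ may be taken jointly measurable in $(\omega,u,s)$.

Almost surely, $B_P$ is bounded, vanishes at $\emptyset$, and is uniformly continuous for the semimetric $\operatorname{Var}_P(1_A-1_{A'})^{1/2}$ [13, Example 1.5.10]. The same holds for $B_Q$. Using (3), we obtain a single event of probability one on which (10) holds, $\zeta$ is bounded, and:

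* **(Z1)** whenever $u_k\to u$, we have $\zeta_{u_k}\to\zeta_u$ $\mu$-a.e.;
* **(Z2)** $\zeta_u(x,y)=0$ whenever $F_u(x)=G_u(y)\in\{0,1\}$.

On this event, $\psi_u^n(s)\to\psi_u(s)$ for all $u$ and $s$. Put $\Delta(R)=\liminf_n\Delta_n(R)$. Two applications of Fatou's lemma give
$$\sup_u\int_{\Gamma\setminus\Gamma_R}|\psi_u|\,d\mu\le\Delta(R),\qquad \mathbb E\Delta(R)\le\epsilon(R).$$
Thus $L$ is almost surely well defined and bounded, and
$$
\|L_n-L_n^R\|_\infty\le2\Delta_n(R),\qquad\|L-L^R\|_\infty\le2\Delta(R),\qquad\mathbb E[\Delta_n(R)+\Delta(R)]\le2\epsilon(R). \tag{11}
$$
Since $\Delta(R)$ is nonincreasing in $R$, it tends to $0$ almost surely.

### The contact set

Put
$$
g_u(x,y)=1_{\{a_u(x,y)=0\}}\sqrt{F_u(x)(1-F_u(x))},\qquad b(u)=\int g_u\,d\mu .
$$
We have $F_{-u}(x)=1-F_u(-x)$ for all but countably many $x$, and likewise for $G$. Hence $\kappa(u)=b(u)+b(-u)$.

By (9), $g_u\le h$. If $u_k\to u$, then (3) gives $\limsup_k g_{u_k}\le g_u$ $\mu$-a.e. By dominated convergence,
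$$
\int(g_{u_k}-g_u)_+\,d\mu\to0. \tag{12}
$$
So $b$ is upper semicontinuous. If $\kappa$ is continuous, then $b(u)=\kappa(u)-b(-u)$ is also lower semicontinuous. Therefore **$\kappa$ is continuous if and only if $b$ is**.

**Lemma 5.** *On the above event, let $R<\infty$, $n_k\to\infty$ and $u_k\to u$. Then*
$$\limsup_k M_{n_k}^R(u_k)\le M^R(u).$$
*If also $b(u_k)\to b(u)$, then $M^R_{n_k}(u_k)\to M^R(u)$.*

*Proof.* Write $w_k=\zeta^{n_k}_{u_k}$ and $\phi_k=\psi^{n_k}_{u_k}$. These functions are uniformly bounded by (10) and (2), and $\mu(\Gamma_R)<\infty$. By (3), (10) and (Z1), we have $a_{u_k}\to a_u$ and $w_k\to\zeta_u$ $\mu$-a.e. Consider a point where both limits hold.

* If $a_u>0$, then eventually $\phi_k=w_k$, so $\phi_k\to\psi_u$.
* If $a_u<0$, then eventually $\phi_k=0=\psi_u$.
* If $a_u=0$ and $g_u=0$, then $|\phi_k|\le|w_k|\to0=\psi_u$ by (Z2).

By bounded convergence, it remains only to treat the integrals over $K=\Gamma_R\cap\{g_u>0\}$. On $K$ we have $\phi_k\le(w_k)_+$ by (2), and $(w_k)_+\to\psi_u$ a.e. This proves the first claim.

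Now suppose $b(u_k)\to b(u)$. Together with (12), this gives $g_{u_k}\to g_u$ in $L^1(\mu)$. Let $N_k=K\cap\{a_{u_k}\ne0\}$. Since $g_{u_k}=0$ on $N_k$, we get $\int_{N_k}g_u\,d\mu\to0$. As $g_u>0$ on $K$ and $\mu(K)<\infty$, it follows that $\mu(N_k)\to0$.

On $K\setminus N_k$ we have $\phi_k=(w_k)_+$ by (2). Hence $\int_K\phi_k\,d\mu\to\int_K\psi_u\,d\mu$. ∎

## 6. Proofs of Theorems 1 and 2

### Theorem 1(a)

Lemma 5 with $u_k\equiv u$ gives $L_n^R(u)\to L^R(u)$ almost surely. Letting $R\to\infty$ in (11), we get $L_n(u)\to L(u)$ in probability for every $u$. This gives convergence of the finite-dimensional distributions.

By (9) and Minkowski's inequality,
$$
\sup_u\big(\mathbb EL(u)^2\big)^{1/2}\le2\int h\,d\mu<\infty. \tag{13}
$$
On $\{a_u=0\}$, the variable $\zeta_u(s)$ is centered normal with standard deviation $g_u(s)$. Fubini's theorem gives $\mathbb EM(u)=b(u)/\sqrt{2\pi}$. Hence $\mathbb EL(u)=\kappa(u)/\sqrt{2\pi}$.

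### Theorem 1(b)

Suppose that $\kappa$, and hence $b$, is continuous. Fix $R$. Given $u_k\to u$, pointwise convergence lets us choose $n_k\to\infty$ with $|M^R_{n_k}(u_k)-M^R(u_k)|\le1/k$. Lemma 5 then gives $M^R(u_k)\to M^R(u)$. So $M^R$ is continuous.

If $M_n^R$ did not converge uniformly to $M^R$, compactness of $S$ would give $n_k\to\infty$ and $u_k\to u$ with $|M_{n_k}^R(u_k)-M^R(u_k)|$ bounded away from zero. This is impossible, because both terms tend to $M^R(u)$.

Thus $\|L_n^R-L^R\|_\infty\to0$ almost surely. By (11), $L$ is almost surely a uniform limit of continuous functions, and $\|L_n-L\|_\infty\to0$ in probability.

Conversely, suppose that $L_n$ converges weakly in $C(S)$ to some $L'$. By (a), $L'(u)$ has the law of $L(u)$ for each $u$. If $u_k\to u$, then $L'(u_k)\to L'(u)$ almost surely, and by (13) the expectations converge. Hence $\kappa(u_k)\to\kappa(u)$.

### Theorem 1(c)

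Put
$$
\ell(u)=\sum_{v=\pm u}\int_{\{a_v>0\}}\zeta_v\,d\mu,\qquad\xi(u)=\int_{\{a_u=0\}}\zeta_u\,d\mu .
$$
By (9), these integrals converge in $L^2$, so they are jointly centered Gaussian. If $\kappa(u)=0$, then $L(u)=\ell(u)$ by (Z2).

Suppose $\kappa(u)>0$. Since $L(u)=L(-u)$, we may assume $b(u)>0$. Take $(x,y),(x',y')\in\{a_u=0\}$, and write $t=F_u(x)$ and $t'=F_u(x')$. The covariance of $\zeta_u$ at these two points is $t\wedge t'-tt'$. This is nonnegative, and it is positive if $t,t'\in(0,1)$. Hence $\operatorname{Var}\xi(u)>0$.

For every $\theta\in[0,1]$ we have $L(u)\ge\ell(u)+\theta\xi(u)$. Two normal variables that are almost surely ordered have the same variance, as one sees by comparing their quantile functions. If $L(u)$ were normal, $\operatorname{Var}(\ell(u)+\theta\xi(u))$ would therefore be constant in $\theta$. This contradicts $\operatorname{Var}\xi(u)>0$.

For the covariance formula, define
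$$
f_u(z)=\sum_{v=\pm u}\int_{\{a_v>0\}}\big(1_{\{v\cdot z\le x\}}-F_v(x)\big)\,d\mu,\qquad
\tilde f_u(z)=\sum_{v=\pm u}\int_{\{a_v>0\}}\big(G_v(y)-1_{\{v\cdot z\le y\}}\big)\,d\mu .
$$
By (9), these integrals converge absolutely for $P$-a.e. and $Q$-a.e. $z$, respectively. They define centered functions of $u\cdot z$ in $L^2(P)$ and $L^2(Q)$. By Fubini's theorem, $\ell$ has the stated covariance.

Wherever the integrals converge, (1) gives
$$
\begin{aligned}
W(u)+f_u(z)+\tilde f_u(z')&=\sum_{v=\pm u}\int_{\{a_v>0\}}\big(1_{\{v\cdot z\le x\}}-1_{\{v\cdot z'\le y\}}\big)\,d\mu\\
&\le\sum_{v=\pm u}\mu\{v\cdot z\le x\le y<v\cdot z'\}=|u\cdot z-u\cdot z'|^p .
\end{aligned}
$$
So $(W(u)+f_u,\tilde f_u)$ is feasible for the dual problem and has value $W(u)$. It is therefore a pair of Kantorovich potentials.

### Theorem 1(d)

Let $p>1$, so that $\mu$ is absolutely continuous on the plane. For fixed $y$, the set $\{x:F_u(x)=G_u(y)\}$ is an interval, possibly empty or degenerate. It has at most two non-interior points. The same holds with the roles of $x$ and $y$ exchanged. By Fubini's theorem:

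> (∗) For Lebesgue-a.e. $(x,y)$ with $F_u(x)=G_u(y)$, the function $F_u$ is constant near $x$ and $G_u$ is constant near $y$.

Thus $\kappa(u)>0$ if and only if, for some $t\in(0,1)$, both $\{F_u=t\}$ and $\{G_u=t\}$ have nonempty interior. Equivalently, both quantile functions jump at $t$. A law whose support is an interval has no such jump.

Now let $P,Q$ be supported in $\{|z|\le\rho\}$. Suppose $F_u$ is constant on $(x-\gamma,x+\gamma)$. Then $|u\cdot z-x|\ge\gamma$ for $P$-a.e. $z$. If $\rho|v-u|<\gamma$, the half-spaces $H_{v,x}$ and $H_{u,x}$ therefore agree up to a $P$-null set, and $F_v(x)=F_u(x)$. The same holds for $G$.

By (∗), for $\mu$-a.e. $s\in\{a_u=0\}$ we thus have $g_v(s)=g_u(s)$ for all $v$ close enough to $u$. Hence $\liminf_kg_{u_k}\ge g_u$ $\mu$-a.e. whenever $u_k\to u$. By Fatou's lemma, $b$ is lower semicontinuous. It is also upper semicontinuous by (12), so $\kappa$ is continuous. ∎

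### Theorem 2

The set $\mathcal T$ is weakly compact. The function $e(\tau)=D(P,Q)-\int W\,d\tau$ is continuous and nonnegative on $\mathcal T$, and it vanishes exactly on $\mathcal T^*$. We have
$$
r_n\big(D(P_n,Q_m)-D(P,Q)\big)=\sup_{\tau\in\mathcal T}\Big\{\int L_n\,d\tau-r_ne(\tau)\Big\}.
$$
Replacing $L_n$ by $L_n^R$ changes this by at most $2\Delta_n(R)$. Replacing $L$ by $L^R$ changes the claimed limit by at most $2\Delta(R)$. By (11), it suffices to prove that for each $R$, almost surely,
$$
\sup_{\tau\in\mathcal T}\Big\{\int L_n^R\,d\tau-r_ne(\tau)\Big\}\longrightarrow\sup_{\tau\in\mathcal T^*}\int L^R\,d\tau. \tag{14}
$$
Each $L_n^R$ is continuous by (3), so the left side is measurable. Thus (14) and (11) also show that the claimed limit is measurable.

Fix an outcome in the event of Section 5. The functions $L_n^R$ are uniformly bounded and converge pointwise to $L^R$. Testing with any $\tau\in\mathcal T^*$ gives the lower bound in (14).

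For the upper bound, let $\tau_n$ maximize the left side. Pass to a subsequence that realizes the limit superior and along which $\tau_n\to\tau\in\mathcal T$. Comparison with an element of $\mathcal T^*$ shows that $r_ne(\tau_n)$ is bounded. Hence $\tau\in\mathcal T^*$.

By Skorokhod's theorem, there are random directions $U_n\sim\tau_n$ and $U\sim\tau$ on an auxiliary space with $U_n\to U$ almost surely. The first part of Lemma 5, applied at $U$ and $-U$, gives $\limsup L_n^R(U_n)\le L^R(U)$. By Fatou's lemma for uniformly bounded functions,
$$\limsup\int L_n^R\,d\tau_n\le\int L^R\,d\tau .$$
Since $e\ge0$, this proves (14). ∎

## 7. Proof of Theorem 3

We construct two laws that have a common near-gap at every dyadic scale.

**The tails.** For $k\ge0$, put $c_k=2^{kp}\sqrt{T_0(2^{k+1})}$. By monotonicity, the hypothesis is equivalent to $\sum c_k=\infty$. Replacing $T_0(r)$ by $\min(T_0(r),r^{-2p})$ replaces $c_k$ by $\min(c_k,2^{-p})$, which preserves divergence. So we may assume $c_k\le1$.

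Put $v_k=2+c_0+\dots+c_k$ and $t_k=T_0(2^{k+1})/v_k^2$. Then $t_k\le1/4$, and $t_k$ decreases strictly to $0$. By the Abel–Dini theorem,
$$
\sum_k2^{kp}\sqrt{t_k}=\sum_k\frac{c_k}{v_k}=\infty,\qquad\sum_k2^{2kp}t_k\le\sum_k\frac{c_k}{v_k^2}<\infty. \tag{15}
$$

**The laws.** Let $0<\varepsilon_k<t_k-t_{k+1}$, to be chosen below. Define distribution functions $F,G$ as follows. On $[0,1]$, let $F(x)=(1-t_0)x$ and $G(x)=(1-t_0)x^2$. On $[1,\infty)$, let $F=G$ be the linear interpolation of the values
$$
F(2^k)=1-t_k,\qquad F(3\cdot2^{k-1})=1-t_k+\varepsilon_k\qquad(k\ge0).
$$
The corresponding laws $P,Q$ are distinct and absolutely continuous, with support $[0,\infty)$. For $2^k\le r\le2^{k+1}$ we have $T(r)\le t_k\le T_0(r)$. By (15), the moments of order $2p$ are finite.

**A lower bound.** The representation of Section 3 does not use (T). For $u=\pm1$, the functions $F_u$ and $G_u$ agree outside $[-1,1]$. Hence $a_u\le0$ on $\Gamma\setminus\Gamma_1$, and there $\psi_u^n=(r_na_u+\zeta^n_u)_+\ge0$.

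Let $F_n,G_n$ be the empirical distribution functions, and put $Z_{n,k}=r_n(F_n(2^k)-G_n(2^k))$. Let $I_k=(2^k,3\cdot2^{k-1}]$. The triangle $\Gamma\cap(I_k\times I_k)$ has $\mu$-measure $2^{(k-1)p}$. If no $Y_i$ lies in $I_k$, then $\psi^n_1\ge(Z_{n,k})_+$ on this triangle.

So, for any finite set $J$ of indices, on the event that no $Y_i$ lies in $\bigcup_{k\in J}I_k$,
$$
L_n(1)-L_n^1(1)\ge\sum_{k\in J}2^{(k-1)p}(Z_{n,k})_+ . \tag{16}
$$
Here $L_n^1$ is the truncation at $R=1$. The sequence $L_n^1(1)$ is tight: since $\operatorname{Var}\zeta_u^n\le1/4$, (2) gives $\mathbb E|L_n^1(1)|\le\mu(\Gamma_1)$.

**Choice of the $\varepsilon_k$.** The joint law of $(Z_{n,k})_k$ depends only on $n$ and $(t_k)$, and not on $(\varepsilon_k)$. As $n\to\infty$, its finite-dimensional distributions converge to those of a centered Gaussian sequence $(Z_k)$ with variances $t_k(1-t_k)$.

By (15), we can split the indices into consecutive finite blocks $J_1,J_2,\dots$ such that
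$$
\sigma_j:=\sum_{k\in J_j}2^{(k-1)p}\sqrt{t_k(1-t_k)}\ge j .
$$
The variable $\Sigma_j=\sum_{k\in J_j}2^{(k-1)p}(Z_k)_+$ has mean $\sigma_j/\sqrt{2\pi}$. By Minkowski's inequality, its second moment is at most $\sigma_j^2/2$. The Paley–Zygmund inequality gives
$$
\mathbb P(\Sigma_j>j/6)\ge\mathbb P\big(\Sigma_j>\tfrac12\mathbb E\Sigma_j\big)\ge\frac1{4\pi}>\frac1{13}.
$$
We can therefore choose $n_1<n_2<\cdots$, independently of $(\varepsilon_k)$, so that
$$
\mathbb P\Big(\sum_{k\in J_j}2^{(k-1)p}(Z_{n_j,k})_+>j/6\Big)\ge\frac1{13}.
$$

Now choose the $\varepsilon_k$ so small that $n_j\sum_{k\in J_j}\varepsilon_k\le1/26$ for every $j$. The probability that some $Y_i$ with $i\le n_j$ lies in $\bigcup_{k\in J_j}I_k$ is then at most $1/26$. By (16),
$$
\mathbb P\big(L_{n_j}(1)-L^1_{n_j}(1)>j/6\big)\ge\frac1{26}\qquad\text{for all }j.
$$
Since $L_n^1(1)$ is tight, $L_n(1)$ is not. ∎
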